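\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IQP}{I^+_{\mathrm{QP}}}

\begin{document}
\title{Bar operators for quasiparabolic conjugacy classes via cyclic shifts}
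\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Vazirani attach two Iwahori-Hecke algebra modules to each quasiparabolic set of a Coxeter group, and conjecture that these modules have bar operators when the heights are bounded below. Marberg confirmed this for quasiparabolic conjugacy classes of twisted involutions, after first determining their minimal elements. We give a shorter proof of his theorem, in which that structure theory is replaced by the rotation of a single reduced word. The argument uses no exchange condition, parabolic subgroups, or Bruhat order, and it applies to every quasiparabolic twisted conjugacy class, whether or not the class consists of involutions. We also give short, case-free proofs of Marberg's two criteria for such a class to consist of involutions.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

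Fix a Coxeter system $(W,S)$ with length function $\ell$, and put $\cA=\ZZ[v,v^{-1}]$. The \emph{Iwahori-Hecke algebra} $\cH$ is the $\cA$-algebra with basis $\{H_x\}_{x\in W}$ in which
\[
H_xH_y=H_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y)
\qquad\text{and}\qquad
H_s-H_s^{-1}=v-v^{-1}\ \text{ for }s\in S.
\]
Its \emph{bar operator} $H\mapsto\overline H$ is the ring involution that inverts $v$ and each $H_s$. Kazhdan and Lusztig \cite{KL} used this map to define their basis of $\cH$, and Deodhar \cite{Deodhar} extended the construction to the modules spanned by the cosets of a standard parabolic subgroup.

Rains and Vazirani \cite{RV} showed that analogues of Deodhar's modules exist for a larger family of $W$-sets, which they call \emph{quasiparabolic}. There is one module $\cM_u$ for each parameter $u\in\{v,-v^{-1}\}$. To obtain Kazhdan-Lusztig bases of these modules one needs compatible bar operators, whose existence is conjectured in \cite{RV}. Lu \cite{Lu} proved the conjecture for the finite classical groups (see also \cite[Proposition 2.7]{Zhang}). For arbitrary $W$, the main theorem of Marberg's paper \cite[Theorem 4.19]{M} settles the case of twisted conjugacy classes of twisted involutions.

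Our purpose is to give a simpler proof of Marberg's theorem. The proof does not need the hypothesis on involutions, so we state the result without it. Here $\theta$ is any automorphism of $W$ preserving $S$, and a twisted conjugacy class is viewed as a subset of the coset $W\theta$ in $W\rtimes\Aut(W,S)$.

\begin{theorem*}[See Theorem \ref{main-thm} and Corollary \ref{marberg-cor}]
Let $\cK\subset W\theta$ be a quasiparabolic conjugacy class whose shortest elements have length $k$. For each $u\in\{v,-v^{-1}\}$, the module $\cM_u(\cK)$ has a unique bar operator. This map is an involution, and it acts on the standard basis by
\[
\overline{M_{x\theta}}=u^k\cdot\overline{H_x}\cdot M_{\theta(x)\theta}.
\]
\end{theorem*}

For twisted involutions this formula is Marberg's, and it parallels an earlier formula of Lusztig \cite[Theorem 0.2]{Lusztig} for a different module. The main difficulty in \cite{M} is to show that the formula fixes the minimal basis elements. This is deduced there from a structure theorem \cite[Theorem 4.3]{M}, which identifies the minimal element of $\cK$ with the longest element of a finite parabolic subgroup. The proof of that theorem combines the Strong Exchange Condition, the uniqueness of minimal elements in quasiparabolic orbits, and an induction over all reduced words in the descent set.

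We bypass all of this. It is enough to know that a minimal element commutes with the letters of its own reduced word, and one sees this by moving the letters from the front of the word to the back (Lemma \ref{shift-lem}). The remaining computation, compatibility with the action of $\cH$, is a condensed form of those in \cite[\S4.3]{M} and \cite[\S3]{Lusztig}: we treat both modules, and both ascents and descents, with one identity. The only result about quasiparabolic sets that we quote is the existence of the modules, without which the theorem cannot be stated.

Marberg also proves that quasiparabolic classes often must consist of twisted involutions \cite[Corollary 4.6 and Theorem 4.9]{M}. We do not use these results, but they too have short proofs.

\begin{theorem*}[See Corollary \ref{square-cor} and Theorem \ref{finite-thm}]
If $\theta^2=1$ or if $W$ is finite, then every quasiparabolic conjugacy class in $W\theta$ consists of twisted involutions.
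\end{theorem*}

For finite $W$, the proof in \cite{M} relies on the classification of finite Coxeter groups and on tables from \cite{GKP}. Ours is a uniform argument with roots.

Section \ref{prelim-sect} recalls the definitions. The whole proof of the main theorem is in Sections \ref{min-sect} and \ref{bar-sect}. Section \ref{nec-sect} proves the second theorem, and Section \ref{problem-sect} records what is left open.

\section{Preliminaries}\label{prelim-sect}

\subsection{Quasiparabolic sets}

\begin{definition}[Rains and Vazirani \cite{RV}]
Let $X$ be a $W$-set with a function $\h:X\to\QQ$ such that $\h(s\cdot w)-\h(w)\in\{-1,0,1\}$ for all $s\in S$ and $w\in X$. One calls $X$ \emph{quasiparabolic} if, for all $w\in X$, all $s\in S$, and all reflections $r\in W$,
\begin{itemize}
\item[] (QP1) $\h(r\cdot w)=\h(w)$ implies $r\cdot w=w$;
\item[] (QP2) $\h(r\cdot w)>\h(w)$ and $\h(sr\cdot w)<\h(s\cdot w)$ together imply $r\cdot w=s\cdot w$.
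\end{itemize}
An element $w\in X$ is \emph{$W$-minimal} if $\h(s\cdot w)\geq\h(w)$ for every $s\in S$.
\end{definition}

Let $\Aut(W,S)$ be the group of automorphisms of $W$ that preserve $S$, and let $W^+=W\rtimes\Aut(W,S)$. We write its elements as products $x\theta$, so that $\theta x=\theta(x)\theta$, and set $\ell(x\theta)=\ell(x)$. Multiplication by $s\in S$ on either side changes the length by $\pm1$. A \emph{twisted involution} is an element $w\in W^+$ with $w^2=1$.

By a \emph{conjugacy class} we mean an orbit of $W$ acting on $W^+$ by conjugation. Each class lies in one coset $W\theta$. A class $\cK$ is \emph{quasiparabolic} if it is so for the height function $\frac12\ell$. In that case (QP1) gives
\begin{equation}\label{qp-eq}
\ell(sws)=\ell(w)\quad\Longrightarrow\quad sws=w
\qquad\text{for $s\in S$ and $w\in\cK$.}
\end{equation}
Our arguments use the axioms only through \eqref{qp-eq} and the theorem below.

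\subsection{Hecke algebra modules}

Fix $u\in\{v,-v^{-1}\}$, and note that $\overline u=u^{-1}$.

\begin{theorem}[Rains and Vazirani {\cite[Theorem 7.1]{RV}}]
If $X$ is quasiparabolic, then the free $\cA$-module $\cM_u(X)$ with basis $\{M_w\}_{w\in X}$ is an $\cH$-module under the rule
\[
H_sM_w=\begin{cases}
M_{s\cdot w}&\text{if }\h(s\cdot w)>\h(w)\\
M_{s\cdot w}+(v-v^{-1})M_w&\text{if }\h(s\cdot w)<\h(w)\\
uM_w&\text{if }\h(s\cdot w)=\h(w)
\end{cases}
\qquad\text{for $s\in S$ and $w\in X$.}
\]
\end{theorem}

In \cite{M}, the modules with $u=v$ and $u=-v^{-1}$ are called $\cM$ and $\cN$, and the basis of $\cN$ is written $\{N_w\}$.

\begin{definition}[Marberg {\cite[Definition 3.1]{M}}]
A \emph{bar operator} on $\cM_u(X)$ is an additive map $M\mapsto\overline M$ from this module to itself that fixes $M_w$ for each $W$-minimal $w$ and satisfies $\overline{HM}=\overline H\cdot\overline M$ for all $H\in\cH$ and $M\in\cM_u(X)$.
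\end{definition}

Such a map is \emph{antilinear}, meaning that $\overline{aM}=\overline a\cdot\overline M$ for $a\in\cA$.

\section{Quasiparabolic conjugacy classes}

Throughout this section, $\theta\in\Aut(W,S)$ is arbitrary and $\cK\subset W\theta$ is a quasiparabolic conjugacy class.

\subsection{Minimal elements}\label{min-sect}

\begin{lemma}\label{shift-lem}
Let $w=s_1\cdots s_n\theta\in\cK$ be $W$-minimal, where $s_i\in S$ and $n=\ell(w)$. Then $s_iw=ws_i$ and $\ell(s_iw)<\ell(w)$ for every $i$.
\end{lemma}

\begin{proof}
Assume by induction that $s_1,\dots,s_{i-1}$ commute with $w$. Conjugation by their product then fixes $w$, so
\[
w=s_i\cdots s_n\,\theta\,s_1\cdots s_{i-1}.
\]
Hence $\ell(s_iw)\leq n-1$ and $\ell(s_iws_i)\leq n$. The second inequality is an equality because $w$ is $W$-minimal, so $s_iws_i=w$ by \eqref{qp-eq}.
\end{proof}

\begin{remark}
Cyclic shifts of reduced words are a standard tool; see \cite[Chapter 3]{GP}. For involutions of minimal length, the conclusion of the lemma is part of a classical description going back to Richardson \cite{Richardson}; see \cite[Proposition 3.2.10]{GP}, and \cite[Lemma 3.6]{He} for the twisted case. For quasiparabolic classes it also follows from \cite[Theorem 4.3]{M}. What we add is the direct proof.
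\end{remark}

\subsection{Bar operators for twisted conjugacy classes}\label{bar-sect}

Write $\cM=\cM_u(\cK)$. For $w=x\theta$ we have $\theta w\theta^{-1}=\theta(x)\theta=x^{-1}wx$, so conjugation by $\theta$ permutes $\cK$ and preserves lengths. The $\cA$-linear operator $\Theta:M_w\mapsto M_{\theta w\theta^{-1}}$ on $\cM$ therefore satisfies $\Theta H_s=H_{\theta(s)}\Theta$. To every element $w=x\theta$ of the coset $W\theta$, attach the $\cA$-linear operator
\[
T_w=\overline{H_x}\,\Theta:\cM\to\cM.
\]
Since $\overline{H_s}=H_s^{-1}$ and $ws=x\theta(s)\theta$, the multiplication rule of $\cH$ gives
\begin{equation}\label{T-eq}
T_{sw}=H_s^{\,\ell(w)-\ell(sw)}\,T_w
\qquad\text{and}\qquad
T_{ws}=T_w\,H_s^{\,\ell(w)-\ell(ws)}
\qquad\text{for }s\in S.
\end{equation}

\begin{theorem}\label{main-thm}
Let $k=\min_{w\in\cK}\ell(w)$. The antilinear map $\psi:\cM\to\cM$ with
\[
\psi(M_w)=u^k\,T_wM_w\qquad\text{for }w\in\cK
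\]
is the unique bar operator on $\cM$, and $\psi^2=1$.
\end{theorem}

\begin{proof}
\emph{Compatibility.} Let $s\in S$ and $w\in\cK$, and put $\eps=\ell(sw)-\ell(w)\in\{\pm1\}$. We claim that
\begin{equation}\label{key-eq}
\psi(H_s^{\eps}M_w)=u^k\,T_{sw}M_w=H_s^{-\eps}\,\psi(M_w).
\end{equation}
The second equality is immediate from \eqref{T-eq}. If $sw=ws$, then $H_sM_w=uM_w$, so
\[
\psi(H_s^\eps M_w)=u^{k-\eps}\,T_wM_w=u^k\,T_wH_s^{-\eps}M_w=u^k\,T_{sw}M_w.
\]
Otherwise $\ell(sws)=\ell(sw)+\eps$ by \eqref{qp-eq}. Then $H_s^\eps M_w=M_{sws}$ and $T_{sws}=T_{sw}H_s^{-\eps}$, so
\[
\psi(H_s^\eps M_w)=u^k\,T_{sws}M_{sws}=u^k\,T_{sw}M_w.
\]
This proves \eqref{key-eq}. As $H_s-H_s^\eps\in\cA$, antilinearity yields $\psi(H_sM_w)=\overline{H_s}\,\psi(M_w)$. Hence $\psi(HM)=\overline H\,\psi(M)$ for all $H\in\cH$ and $M\in\cM$.

\medskip
\emph{Minimal elements.} Let $w=s_1\cdots s_n\theta$ be $W$-minimal with $n=\ell(w)$. By Lemma \ref{shift-lem} each $s_i$ commutes with $w$, and therefore so does $\theta=s_n\cdots s_1w$. Thus $H_{s_i}M_w=uM_w$ and $\Theta M_w=M_w$, so
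\begin{equation}\label{min-eq}
\psi(M_w)=u^k\,H_{s_1}^{-1}\cdots H_{s_n}^{-1}\,\Theta M_w=u^{k-n}M_w.
\end{equation}
We must check that this scalar is $1$. Say that $y\in\cK$ has \emph{leading coefficient} $c\in\cA$ if $\psi(M_y)-cM_y$ is a linear combination of the $M_z$ with $\ell(z)<\ell(y)$. If so, and if $\ell(sys)>\ell(y)$, then $sys$ also has leading coefficient $c$, because $\psi(M_{sys})=(H_s+v^{-1}-v)\psi(M_y)$ and $H_sM_z\in\cA M_z+\cA M_{szs}$. By \eqref{min-eq} and induction on length, every element of $\cK$ has a leading coefficient. By \eqref{qp-eq}, this coefficient is unchanged under conjugation by any $s\in S$, so it is constant on $\cK$. It equals $1$ at an element of length $k$, by \eqref{min-eq}. Hence $\psi(M_w)=M_w$ for every $W$-minimal $w$, and $\psi$ is a bar operator.

\medskip
\emph{Uniqueness.} Each $M_{sws}$ equals $M_w$ or $H_s^{\pm1}M_w$, so any one basis element generates $\cM$ over $\cH$. If $\psi'$ is any bar operator, then $\psi\psi'$ is $\cH$-linear and fixes a basis element, so $\psi\psi'=1$. Taking $\psi'=\psi$ gives $\psi^2=1$, and it follows in general that $\psi'=\psi$.
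\end{proof}

Marberg's theorem is now a special case. Let $\IQP$ be the union of all quasiparabolic conjugacy classes of twisted involutions in $W^+$.

\begin{corollary}[Marberg {\cite[Theorem 4.19]{M}}]\label{marberg-cor}
The modules $\cM_v(\IQP)$ and $\cM_{-v^{-1}}(\IQP)$, with bases $\{M_w\}$ and $\{N_w\}$, have unique bar operators. If $x\theta\in\IQP$ and $k$ is the least length in its conjugacy class, then
\[
\overline{M_{x\theta}}=v^k\cdot\overline{H_x}\cdot M_{x^{-1}\theta}
\qquad\text{and}\qquad
\overline{N_{x\theta}}=(-v)^{-k}\cdot\overline{H_x}\cdot N_{x^{-1}\theta}.
\]
\end{corollary}

\begin{proof}
Each module is the direct sum of the modules of the individual classes, and is generated by its $W$-minimal basis elements. Apply Theorem \ref{main-thm} to each summand, noting that $\theta(x)=x^{-1}$ when $x\theta$ is a twisted involution.
\end{proof}

\begin{remark}
Combining Theorem \ref{main-thm} with \cite[Theorem 3.14]{M} shows that both modules of every quasiparabolic conjugacy class have canonical bases. Classes that do not consist of twisted involutions do occur. Marberg constructs them in universal Coxeter groups, and obtains their bar operators by a separate argument special to those groups \cite[\S4.2]{M}.
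\end{remark}

\subsection{Necessary properties}\label{nec-sect}

Nothing in this subsection is needed for Theorem \ref{main-thm}. We first recover Marberg's description of the minimal elements from Lemma \ref{shift-lem}.

\begin{corollary}[Marberg {\cite[\S4.1]{M}}]\label{square-cor}
If $w=x\theta\in\cK$ is $W$-minimal, then $x$ is the longest element of a finite standard parabolic subgroup, and $w^2=\theta^2$. In particular, if $\theta^2=1$ then $\cK$ consists of twisted involutions.
\end{corollary}

\begin{proof}
Let $J$ be the set of letters in a reduced word for $x$. By Lemma \ref{shift-lem}, $\ell(sx)<\ell(x)$ for all $s\in J$. An element of $\langle J\rangle$ with this property exists only when $\langle J\rangle$ is finite, and it is then the longest element, whose square is $1$ \cite[Propositions 2.3.1 and 2.3.2]{BB}. The lemma also shows that $x$ commutes with $w$, hence with $\theta$. Thus $w^2=x^2\theta^2=\theta^2$.
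\end{proof}

For finite groups we view conjugation as a change of Weyl chamber, a point of view familiar from the work of He and Nie \cite{HN}.

\begin{theorem}[Marberg {\cite[Theorem 4.9]{M}}]\label{finite-thm}
If $W$ is finite, then $\cK$ consists of twisted involutions.
\end{theorem}

\begin{proof}
Realize $W$ on a Euclidean space with roots of norm $1$, simple roots $\alpha_s$, and fundamental chamber $C$, as in \cite[Chapter 1]{Hu}. Letting $\Aut(W,S)$ permute the simple roots gives a faithful action of $W^+$ by isometries. For $y\in W^+$, we have $\ell(ys)>\ell(y)$ exactly when $y\alpha_s$ is positive, and $\ell(sy)>\ell(y)$ exactly when $y^{-1}\alpha_s$ is positive.

Suppose $w\in\cK$ has $w^2\neq1$, and choose a root $\alpha$ with $w\alpha\neq w^{-1}\alpha$. Since these two roots are distinct unit vectors, their difference $p=w\alpha-w^{-1}\alpha$ satisfies
\[
(p,\alpha)=0\qquad\text{and}\qquad(p,w\alpha)>0>(p,w^{-1}\alpha).
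\]
Move $p$ slightly within $\alpha^\perp$, keeping these inequalities, so that it is orthogonal to no root other than $\pm\alpha$. For small $t>0$, the point $p+t\alpha$ lies in a chamber $gC$, with $g\in W$, that has $\alpha^\perp$ as a wall. On this chamber $\alpha$ and $w\alpha$ are positive and $w^{-1}\alpha$ is negative.

Therefore $g^{-1}\alpha=\alpha_s$ for some $s\in S$, and the element $y=g^{-1}wg\in\cK$ has $y\alpha_s$ positive and $y^{-1}\alpha_s$ negative. This says that $\ell(sy)<\ell(y)<\ell(ys)$. It follows that $\ell(sys)=\ell(y)$ while $sy\neq ys$, contrary to \eqref{qp-eq}.
\end{proof}

\section{Problems and conjectures}\label{problem-sect}

The operators $T_w$ are available because the points of $\cK$ are themselves elements of $W^+$. We have no substitute for them in a general quasiparabolic set, and we do not prove the following statement, given here in the form used in \cite{M}.

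\begin{conjecture}[Rains and Vazirani \cite{RV}]
If $X$ is quasiparabolic and the heights in each orbit are bounded below, then $\cM_u(X)$ has a bar operator.
\end{conjecture}

Theorem \ref{finite-thm} fails for universal Coxeter groups of rank at least three \cite[Corollary 4.17]{M}. This suggests a second question.

\begin{problem}
Determine the Coxeter systems in which every quasiparabolic conjugacy class in $W^+$ consists of twisted involutions.
\end{problem}

\end{document}
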